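# Flat equiangular tight frames beyond the square-root bottleneck

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jasper, Mixon and Fickus constructed constant-amplitude equiangular tight frames (ETFs) from resolvable Steiner systems. They showed that these frames fail the restricted isometry property above sparsity $O(\sqrt M)$, where $M$ is the dimension, and asked whether any ETF does better. We replace the parallel classes in their construction by weighing matrices. This gives real constant-amplitude ETFs, of the same sizes as their binary affine family, that are restricted isometries up to sparsity of order $M^{2/3}/\log^4M$. We also remove the Hadamard conjecture from their existence result for real constant-amplitude ETFs of large redundancy, and complete the resulting frames to real Hadamard matrices.

## 1. Known and new results

An $M\times N$ matrix $\Phi$ with unit columns is an *ETF* if its rows are orthogonal with equal norms and all off-diagonal entries of $\Phi^*\Phi$ have the same modulus. It is *flat* if all its entries have modulus $M^{-1/2}$. It is a *real Hadamard ETF* if $\sqrt M\,\Phi$ consists of rows of a real Hadamard matrix. It is *$(L,\delta)$-RIP* if
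$$\bigl|\|\Phi v\|^2-1\bigr|\le\delta$$
for every unit vector $v$ that is $L$-sparse, meaning that it has at most $L$ nonzero entries.

The main theorem of [JMF] turns a resolvable $(2,K,V)$-Steiner system into a flat ETF, called a *Kirkman ETF*, with
$$R=\frac{V-1}{K-1},\qquad M=\frac{VR}{K},\qquad N=V(R+1).\tag{1}$$
It can be taken real if Hadamard matrices of orders $R+1$ and $V/K$ exist, which forces $K\equiv2\pmod4$. We improve this theorem in two directions.

### Restricted isometry

A Kirkman ETF contains $R+1=O(\sqrt M)$ linearly dependent columns. Section IV of [JMF] asks whether some ETF is a good RIP matrix for $L$ of larger order than $\sqrt M$. Here the redundancy $N/M$ is understood to stay away from $1$.

To my knowledge, no exponent above $1/2$ was known for any such ETF, whether real or complex, explicit or random. For Paley ETFs it is known conditionally [BMM, Sa] and is listed as Conjecture 29 in [B+]. Among matrices that are not ETFs, the barrier was broken explicitly in [BDFKK]. Kümmerle and Mixon [KM] recently reached $M^{2/3-o(1)}$ explicitly, using coherence of order $M^{-1/3}$, far above the Welch bound.

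**Theorem A.** There is an absolute constant $c_0>0$ with the following property. Let $V=2^j$ with $j\ge5$, and put $N=V^2$ and $M_\pm=V(V\pm1)/2$. There is a random real Hadamard matrix of order $N$, with its rows split into submatrices $X_\pm$ of size $M_\pm\times N$, such that:

1. Both $\Phi_\pm=M_\pm^{-1/2}X_\pm$ are always ETFs.
2. For every $\delta\in(0,1)$ and every positive integer
$$L\le c_0\,\delta^6\,\frac{N^{2/3}}{\ln^4N},$$
both $\Phi_\pm$ are $(L,\delta)$-RIP with probability at least $1-1/N$.
3. Each of $\Phi_\pm$ has a dependent set of at most $7N^{2/3}$ columns, so the exponent $2/3$ is exact for these frames.

The frame $\Phi_-$ has the parameters (1) with $K=2$. It keeps the size, coherence and $\pm$ entries of the Kirkman ETF, while the sparsity exponent rises from $1/2$ to $2/3$. This answers the question of [JMF].

### Redundancy

Assuming the Hadamard conjecture, [JMF] obtains infinitely many real flat ETFs with redundancy tending to any given $K\equiv2\pmod4$. The unconditional nontrivial infinite families in [JMF, BMW, FJMP] all have redundancy tending to $2$. (As I recall, [FJMP] also notes one real flat example with $K=6$.)

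By [FJMP], every Kirkman ETF extends to a complex Hadamard matrix, and the real ones with $K=2$ extend to real Hadamard matrices. All nontrivial real Hadamard ETFs previously known to me have size $(2u^2\pm u)\times4u^2$; see [JLS].

**Theorem B.** For every positive integer $K\equiv2\pmod4$, there are infinitely many $V$ for which a Kirkman ETF with parameters (1) is a real Hadamard ETF. Their redundancies $K(1+1/R)$ tend to $K$.

By [JMF, Theorem 3], there are therefore infinitely many binary codes meeting the Grey–Rankin bound whose ratio of size to length tends to $2K$.

Theorem A is probabilistic and has redundancy near $2$. The frames of Theorem B still have small dependent sets. I do not obtain both improvements in a single frame.

### Sources of ideas

Building large Hadamard matrices from outer products of rows of small ones goes back to Goethals–Seidel [GS] and Kharaghani [Kh]. Section 2 uses a signed version of the classical quotient of a projective plane by elations, which also produces semibiplanes. Controlling sparse norms by incidence counts appears in [KM]. The random-sign argument in Section 4 adapts that of Krahmer and Ward [KW]. Lemma 3 uses Craigen's signed-group idea [Cr].

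## 2. A signed plane

Write $j=3m-e$ with $e\in\{2,3,4\}$, so that $m\ge3$. Put $s=2^m$, $q=s^2$, $F=\mathbb F_q$ and $F_0=\mathbb F_s$. For $x\in F$, let $\bar x=x^s$, and let $\sqrt x$ be the unique square root. The square root is additive and commutes with conjugation. Define
$$\chi(x)=(-1)^{\operatorname{Tr}_{F/\mathbb F_2}(x)},\qquad \eta(x)=(-1)^{\operatorname{Tr}_{F_0/\mathbb F_2}(x\bar x)}.$$
Then $\chi(\bar x)=\chi(x)$, and $\chi=1$ on $F_0$. Moreover,
$$\eta(x+y)=\eta(x)\eta(y)\chi(x\bar y),\qquad \sum_{x\in F}\eta(x)=1-(s+1)=-s.\tag{2}$$
The sum is evaluated using the fact that the norm $F^\times\to F_0^\times$ is $(s+1)$-to-one.

Choose $\zeta$ with $\chi(\zeta)=-1$, so $\zeta\notin F_0$. Choose an additive subgroup $Z_0\le F_0$ of order $2^{e-1}$ containing $\zeta+\bar\zeta$. Then $Z=Z_0+\{0,\zeta\}$ has order $2^e$ and is stable under conjugation. Put
$$G=F/Z,\qquad U=|G|,\qquad P=F\times G.$$
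Conjugation acts on $G$, and
$$sU=V,\qquad |P|\,U=qU^2=N,\qquad 4U\le q\le16U.\tag{3}$$

Call the elements of $P$ *points* and the elements of $G$ *colours*. For $p=(x,z)$ and $p'=(y,w)$, define
$$\kappa(p,p')=z+\bar w+x\bar y\in G,\qquad \sigma(p,p')=\chi(x\bar y).$$
Then $\kappa(p',p)=\overline{\kappa(p,p')}$, the function $\sigma$ is symmetric, and $\sigma(p,p)=1$.

For each colour $c$, let $W_c$ be the $P\times P$ matrix with entries $\sigma(p,p')\mathbf 1[\kappa(p,p')=c]$. Thus $W_c^{\mathsf T}=W_{\bar c}$. For $f\in\mathbb R^{P\times G}$, write $f_c=f(\cdot,c)$. Define a symmetric operator $W$ on $\mathbb R^{P\times G}$ by
$$(Wf)_c=s^{-1}W_c\,f_{\bar c}.$$

Call $f$ a *section* if, for each point $p$, the vector $f(p,\cdot)$ has exactly one nonzero entry, and that entry is $\pm1$.

**Lemma 1.**

(a) $W^2=I$.

(b) $\mathbb R^{P\times G}$ has an orthogonal basis of sections that are eigenvectors of $W$.

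(c) If every $f_c$ has at most $k$ nonzero entries, then $|\langle Wf,f\rangle|\le\sqrt{2k/U}\,\|f\|^2$.

*Proof of (a).* Let $Z^\perp=\{\lambda\in F:\chi(\lambda z)=1\text{ for all }z\in Z\}$ and $\Lambda=1+Z^\perp$. The set $\Lambda$ is stable under conjugation. It omits $0$, because $\chi(\zeta)=-1$. The characters of $G$ are
$$\theta_\mu(z)=\chi((\mu+1)z),\qquad\mu\in\Lambda,$$
and they satisfy $\theta_{\bar\mu}(\bar z)=\theta_\mu(z)$.

For $\mu\in\Lambda$ and $b\in F$, put
$$e_{\mu,b}(x,z)=\theta_\mu(z)\,\eta(\sqrt\mu\,x+b)=\theta_\mu(z)\,\eta(\sqrt\mu\,x)\,\eta(b)\,\chi(\sqrt\mu\,x\bar b).$$
These $qU$ sign vectors form an orthogonal basis of $\mathbb R^P$. Indeed, for distinct $\mu$ the sum over $z$ vanishes, and for equal $\mu$ and distinct $b$ the sum over $x$ vanishes.

We claim that
$$W_c\,e_{\bar\mu,b}=-s\,\eta(b)\,\theta_\mu(c)\,e_{\mu,b}.\tag{4}$$
In row $(x,z)$ of $W_c$, each $y$ contributes one entry, at the $w$ with $\bar w=c+z+x\bar y$. Hence
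$$(W_ce_{\bar\mu,b})(x,z)=\theta_\mu(c+z)\sum_{y\in F}\chi(\mu x\bar y)\,\eta(\sqrt{\bar\mu}\,y+b).$$
Substitute $u=\sqrt\mu\,x$ and $v=\sqrt{\bar\mu}\,y+b$, so that $\mu x\bar y=u(\bar v+\bar b)$. By (2), the sum equals
$$\chi(u\bar b)\sum_v\chi(u\bar v)\eta(v)=-s\,\chi(u\bar b)\eta(u)=-s\,\eta(b)\eta(u+b).$$
This proves (4).

Fix $b$. Let $E(\mu,c)\in\mathbb R^{P\times G}$ equal $e_{\mu,b}$ in colour $c$ and vanish in the other colours. By (4),
$$WE(\mu,c)=\tau(\mu,c)\,E(\bar\mu,\bar c),\qquad \tau(\mu,c)=-\eta(b)\theta_\mu(c)=\tau(\bar\mu,\bar c).\tag{5}$$
As $b,\mu,c$ vary, these vectors form an orthogonal basis. Therefore $W^2=I$.

*Proof of (b).* Keep $b$ fixed. Since $\eta(\sqrt\mu\,x)=\eta(\sqrt{\bar\mu}\,x)$, we have
$$e_{\mu,b}(x,z)\,e_{\bar\mu,b}(x,z)=\chi\bigl((\mu+\bar\mu)z\bigr)\,\chi\bigl(\sqrt{\mu+\bar\mu}\;x\bar b\bigr).\tag{6}$$
This product depends on $\mu$ only through $\mu+\bar\mu$.

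If $\mu=\bar\mu$ and $c=\bar c$, then $E(\mu,c)$ is already a section and an eigenvector. Give every other index $(\mu,c)$ a partner $(\mu',c')$ as follows.

- Suppose $c\ne\bar c$. Choose $\lambda\in Z^\perp$ with $\chi(\lambda(c+\bar c))=-1$, depending only on $\{c,\bar c\}$. Then $\ell=\lambda+\bar\lambda$ lies in $F_0\cap Z^\perp$, and $\chi(\ell c)=-1$. Put $(\mu',c')=(\mu+\ell,c)$.
- Suppose $c=\bar c$ and $\mu\ne\bar\mu$. Choose $g\in G$ with $\theta_\mu(g)\ne\theta_{\bar\mu}(g)$, depending only on $\{\mu,\bar\mu\}$. Then $t=g+\bar g$ satisfies $t=\bar t$ and $\theta_\mu(t)=-1$. Put $(\mu',c')=(\mu,c+t)$.

In both cases $\tau(\mu',c')=-\tau(\mu,c)$ and $\mu'+\overline{\mu'}=\mu+\bar\mu$. Taking partners is an involution that commutes with conjugation. These indices therefore split into quadruples of distinct elements
$$(\mu,c),\quad(\bar\mu,\bar c),\quad(\mu',c'),\quad(\overline{\mu'},\overline{c'}).$$
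Let $E_1,\dots,E_4$ be the corresponding basis vectors, and replace them by
$$f_{\alpha,\beta}=\tfrac12(E_1+\alpha E_2+\beta E_3-\alpha\beta E_4),\qquad\alpha,\beta\in\{\pm1\}.$$
These four vectors are orthogonal, and (5) gives $Wf_{\alpha,\beta}=\alpha\,\tau(\mu,c)f_{\alpha,\beta}$.

At any point $p$, the four terms in parentheses contribute four signs, two in one colour and two in another. By (6), the product of these signs is $-1$. So one pair agrees and the other cancels, and $f_{\alpha,\beta}$ is a section.

*Proof of (c).* If distinct rows $(x,z)$ and $(x',z')$ of $W_c$ are both nonzero in column $(y,w)$, then $(x+x')\bar y=z+z'$ in $G$. This is impossible when $x=x'$. Otherwise it has $|Z|$ solutions $y$, and each determines $w$. Thus two distinct rows share at most $|Z|$ nonzero positions.

Let $B$ be a submatrix of $W_c$ with at most $k$ rows and at most $k$ columns. The diagonal entries of $BB^{\mathsf T}$ are at most $k$, and its other entries have modulus at most $|Z|$. Hence $\|B\|^2\le k+k|Z|\le2kq/U$. It follows that
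$$|\langle Wf,f\rangle|\le\sqrt{2k/U}\sum_c\|f_c\|\,\|f_{\bar c}\|\le\sqrt{2k/U}\,\|f\|^2.\qquad\square$$

## 3. The frames

For each point $p$, choose any Hadamard matrix $H_p$ of order $U$, with rows indexed by $G$ and columns by $[U]=\{1,\dots,U\}$. Define
$$T=U^{-1/2}\bigoplus_{p\in P}H_p:\ \mathbb R^{P\times[U]}\to\mathbb R^{P\times G},\qquad S=T^{\mathsf T}WT.$$
The map $T$ is orthogonal, so $S$ is symmetric and $S^2=I$.

The $(p,p')$ block of $W$ has exactly one nonzero entry. Therefore
$$S\bigl((p,t),(p',t')\bigr)=\frac{\sigma(p,p')}{V}\,H_p\bigl(\kappa(p,p'),t\bigr)\,H_{p'}\bigl(\kappa(p',p),t'\bigr).$$
All entries of $S$ are $\pm1/V$, and all diagonal entries are $1/V$. So $\operatorname{tr}S=V$, and the eigenvalue $\pm1$ has multiplicity $M_\pm$.

If $f$ is a section, then $\sqrt U\,T^{\mathsf T}f$ is a sign vector, because over each point $p$ it is plus or minus a row of $H_p$. Lemma 1(b) thus gives an orthogonal eigenbasis of $S$ made of sign vectors. These are the rows of a Hadamard matrix. Let $X_\pm$ consist of the rows with eigenvalue $\pm1$. Then $X_\pm^{\mathsf T}X_\pm=\frac N2(I\pm S)$, so
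$$\Phi_\pm^{\mathsf T}\Phi_\pm-I=\pm\frac{VS-I}{V\pm1}.\tag{7}$$
This proves part 1 of Theorem A.

For part 3, let $f$ be a standard basis vector of $\mathbb R^{P\times G}$. Then $Wf$ has exactly $q$ nonzero entries. The vector $T^{\mathsf T}(f\mp Wf)$ is therefore nonzero, lies in $\ker\Phi_\pm$, and has at most $(q+1)U$ nonzero entries. By (3), $(q+1)U\le17U^2\le7N^{2/3}$.

**Remark.** The Kirkman ETF with $K=2$ arises from the same recipe with $s=1$. There the colours are the parallel classes together with one extra colour. The matrix $W_c$ is minus the permutation matrix of the matching $c$, or $I$ for the extra colour. Lemma 1(c) is the new ingredient that permutation matrices lack.

## 4. Restricted isometry

Fix a Hadamard matrix $H$ of order $U$, such as Sylvester's. Take
$$H_p(c,t)=\varepsilon_{p,c}\,H(\pi_p(c),t),$$
where the $\pi_p$ are uniform permutations of $G$, the $\varepsilon_{p,c}$ are uniform signs, and all are independent. Then $T=DT_0$, where $D=\operatorname{diag}(\varepsilon_{p,c})$ and $T_0$ is orthogonal and depends only on the permutations.

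We use three standard results. Here $C_1,c_1>0$ are absolute constants, and $\varepsilon$ is a vector of independent uniform signs.

- **Random rows** ([RV1], in the form of [FR, Theorem 12.31]). Sample $n\ge C_1a\ln^4U$ rows of $H$ independently and uniformly, and divide by $\sqrt n$. The resulting matrix is $(a,\frac12)$-RIP with probability at least $1-U^{-\ln^3U}$.
- **Hoeffding.** $\Pr(|\langle\varepsilon,w\rangle|>t)\le2\exp(-t^2/(2\|w\|^2))$.
- **Hanson–Wright** [RV2]. For a real square matrix $A$,
$$\Pr(|\varepsilon^{\mathsf T}A\varepsilon-\operatorname{tr}A|>t)\le2\exp\bigl(-c_1\min\{t^2/\|A\|_{\rm F}^2,\ t/\|A\|\}\bigr).$$

**Lemma 2.** Let $U\ge64$, let $1\le k\le U/2$ be an integer, and put $a=k/(C_1\ln^4U)$. Call a $k$-set $J\subseteq G$ *bad* if some $a$-sparse vector $u$ satisfies
$$\sum_{c\in J}(Hu)(c)^2>6k\|u\|^2.$$
A uniformly random $k$-set is bad with probability at most $U^{-4}$.

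*Proof.* Sample an infinite independent sequence of uniform rows. Let $J$ be the set of the first $k$ distinct rows, and let $\nu$ be the number of samples needed to see them. By symmetry, $J$ is uniform and independent of $\nu$. Since $\mathbb E\nu\le2k$, we have $\Pr(\nu\le4k)\ge\frac12$.

If $J$ is bad and $\nu\le4k$, then the first $4k$ samples, normalized, are not $(a,\frac12)$-RIP. Hence $\Pr(J\text{ is bad})\le2U^{-\ln^3U}\le U^{-4}$. $\square$

### Proof of Theorem A, part 2

Put $\rho=\delta/50$, $k=\lfloor\rho^2U\rfloor$ and $a=k/(C_1\ln^4U)$. By (3), $N^{2/3}\le7U^2$. So the hypothesis on $L$ gives
$$1\le L\ln^4N\le7\cdot50^6c_0\,\rho^6U^2.$$
For small $c_0$, this forces $\rho^2U\ge1$ and hence $k\ge\rho^2U/2$. Thus
$$L\ln^4N\le\gamma\,\rho^2k^2,\qquad\text{where }\gamma=28\cdot50^6c_0.\tag{8}$$
Taking $c_0$ small enough, we may assume that
$$\max\{64,\ln^2N\}\le k\le U/2,\qquad L\le ak,\qquad 1/V\le1/s\le\rho.$$

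**Step 1: the permutations.** Say that a point $p$ is *bad for* a $k$-set $C\subseteq G$ if $\pi_p(C)$ is bad. For fixed $C$, these events are independent over $p$. By Lemma 2 and $|P|\le16U^2$, the probability that some $C$ has at least $k$ bad points is at most
$$U^k\,|P|^k\,U^{-4k}\le(16/U)^k\le4^{-k}\le\frac1{2N}.$$
From now on, fix permutations for which every $k$-set has fewer than $k$ bad points.

**Step 2: the large entries.** Fix an $L$-sparse unit vector $v=(v_p)_{p\in P}$, where $v_p\in\mathbb R^U$. Write $T_0v=g+h$, where $g$ retains exactly the entries of modulus greater than $1/k$. Then $g$ and $h$ have disjoint supports and norms at most $1$. Also $\|h\|_\infty\le1/k$, and $g$ has at most $k^2$ nonzero entries.

At most $k$ colours contain more than $k$ nonzero entries of $g$. Choose a $k$-set $C$ containing all those colours. Let $P_0$ be the set of points $p$ such that $p$ is bad for $C$ or $v_p$ is not $a$-sparse. Then
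$$|P_0|\le k+L/a\le2k.$$

Let $g''$ be the restriction of $g$ to $(P\setminus P_0)\times C$, and put $g'=g-g''$. By the definition of $P_0$,
$$\|g''\|^2\le\frac{6k}{U}\sum_{p\notin P_0}\|v_p\|^2\le6\rho^2.$$
The vector $g'$ has at most $2k$ nonzero entries in every colour. Lemma 1(a,c) therefore gives, for every choice of signs,
$$|\langle WDg,Dg\rangle|\le|\langle WDg',Dg'\rangle|+2\|g''\|\le2\rho+2\sqrt6\,\rho\le7\rho.\tag{9}$$

**Step 3: the small entries.** Condition on the signs on the support of $g$. Then
$$\langle WDg,Dh\rangle=\sum_i\varepsilon_i\,h_i\,(WDg)_i$$
is a sum of independent signs whose squared coefficients total at most $k^{-2}$. By Hoeffding's inequality, its modulus exceeds $\rho$ with probability at most $2e^{-\rho^2k^2/2}$.

Next, $\langle WDh,Dh\rangle=\varepsilon^{\mathsf T}A\varepsilon$, where $A=\operatorname{diag}(h)\,W\operatorname{diag}(h)$. The matrix $W$ is orthogonal and its entries have modulus at most $1/s$. Hence
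$$\|A\|\le k^{-2},\qquad\|A\|_{\rm F}^2\le k^{-2}\sum_ih_i^2\sum_{i'}W_{ii'}^2\le k^{-2},\qquad|\operatorname{tr}A|\le1/s\le\rho.$$
By Hanson–Wright, $|\varepsilon^{\mathsf T}A\varepsilon|>2\rho$ has probability at most $2e^{-c_1\rho^2k^2}$.

Now expand $\langle Sv,v\rangle=\langle WD(g+h),D(g+h)\rangle$. Together with (9), these two bounds give
$$\Pr\bigl(|\langle Sv,v\rangle|>11\rho\bigr)\le4e^{-c_2\rho^2k^2},\qquad c_2=\min\{c_1,\tfrac12\}.\tag{10}$$

**Step 4: all sparse vectors.** For each support of size $L$, choose a $\frac14$-net of its unit sphere with at most $9^L$ elements. By (8) and (10), the probability that some net vector has $|\langle Sv,v\rangle|>11\rho$ is at most
$$4(9N)^L\exp\bigl(-c_2\gamma^{-1}L\ln^4N\bigr)\le\frac1{2N},$$
provided $c_0$ is small enough.

The norm of a symmetric matrix is at most twice the largest modulus of its quadratic form on a $\frac14$-net. So, with total probability at least $1-1/N$, every $L\times L$ principal submatrix of $S$ has norm at most $22\rho$. By (7), every $L$-sparse unit vector $v$ then satisfies
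$$\bigl|\|\Phi_\pm v\|^2-1\bigr|\le\frac{22\rho V+1}{V-1}\le46\rho<\delta.$$
This completes the proof of Theorem A. $\square$

## 5. Unbounded redundancy

The notation of this section is independent of Sections 2–4. Fix $K\equiv2\pmod4$. We use four published results.

- **Ray-Chaudhuri–Wilson** [RW]. A resolvable $(2,K,V)$-Steiner system exists for every sufficiently large $V\equiv K\pmod{K(K-1)}$.
- **Paley.** If $R\equiv3\pmod4$ is prime, then a Hadamard matrix of order $R+1$ exists.
- **Craigen** [Cr]. There is an absolute constant $C_2$ such that, for odd $n$, a Hadamard matrix of order $2^tn$ exists whenever $t\ge\frac23\log_2n+C_2$.
- **Iwaniec** [Iw]; see also [BZ]. Fix $\epsilon>0$ and a finite set of primes. For moduli $Q$ composed of those primes, every reduced residue class modulo $Q$ contains a prime of size $O(Q^{12/5+\epsilon})$.

**Lemma 3.** There is a power of two $d=d(K)$ with the following property. If $H$ is a Hadamard matrix of order $m$ and $d\mid m$, then some Hadamard matrix $Y$ of order $Km$ has $[H\ H\ \cdots\ H]$ as its first $m$ rows.

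*Proof.* Write $K=4l+2$. For $0\le i\le l$, put
$$\gamma_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes i}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(l-i)}.$$
These are pairwise anticommuting symmetric signed permutation matrices. Let $\alpha_i=\gamma_i\otimes I$ and $\beta_i=I\otimes\gamma_i$, of order $d=4^{l+1}$. Let $\Pi$ be the cyclic shift of order $2l+1$, and define
$$A=I\otimes\alpha_0+\sum_{i=1}^l(\Pi^i+\Pi^{-i})\otimes\alpha_i,\qquad B=I+\sum_{i=1}^l(\Pi^i-\Pi^{-i})\otimes\beta_i.$$
Then $A$ is symmetric, $B-I$ is skew-symmetric, and $AB=BA$. Anticommutation gives
$$A^2+BB^{\mathsf T}=2I+\sum_{i=1}^l\bigl[(\Pi^i+\Pi^{-i})^2-(\Pi^i-\Pi^{-i})^2\bigr]\otimes I=KI.$$
Since $B^{\mathsf T}B=BB^{\mathsf T}$, the matrix
$$\Gamma=\begin{pmatrix}A&B\\B^{\mathsf T}&-A\end{pmatrix}$$
satisfies $\Gamma\Gamma^{\mathsf T}=KI$. It is a $K\times K$ array of signed permutation matrices of order $d$.

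Multiply each block column on the right by the inverse of its top block. This preserves both properties and makes the top block row $[I\ \cdots\ I]$. Now take $Y=(I_K\otimes H)(\Gamma\otimes I_{m/d})$. $\square$

### Proof of Theorem B

**Choice of parameters.** Let $t$ be large. Since $K-1$ is coprime to $2^tK$, Iwaniec's theorem gives a prime $R=O_K(2^{2.45t})$ with
$$V:=(K-1)R+1\equiv0\pmod{2^tK}.$$
Reducing modulo $4$ shows that $R\equiv3\pmod4$. So there is a Hadamard matrix of order $R+1$; call its rows $h_0,\dots,h_R$. We also have $V\equiv K\pmod{K(K-1)}$ and $V\ge2^tK$. So a resolvable $(2,K,V)$-Steiner system exists.

Write $m=V/K=2^{t'}n$ with $n$ odd. Then $t'\ge t$ and $n\le R/2^t=O_K(2^{1.45t})$. Since $\frac23\cdot1.45<1$, Craigen's theorem gives a Hadamard matrix $H$ of order $m$ for all large $t$. For large $t$ we also have $d\mid m$, so Lemma 3 supplies a Hadamard matrix $Y$ of order $V$.

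**Construction.** For each parallel class $r=1,\dots,R$, let $Y_r$ be $Y$ with its columns labelled by the points of the design, so that the $i$th block of that class occupies columns
$$i,\ m+i,\ \dots,\ (K-1)m+i.$$
Let $Y_0$ be $Y$ with any labelling. Stack the matrices $Y_r\otimes h_r$ for $0\le r\le R$, aligning columns by their labels. The result is a Hadamard matrix of order $V(R+1)$, because each $Y_r$ is Hadamard and the $h_r$ are orthogonal.

Select the first $m$ rows of $Y_r\otimes h_r$ for each $r\ge1$. These $mR=M$ rows form the Kirkman matrix of [JMF]. Indeed, its columns $(v,u)$ and $(v',u')$ have inner product
$$m\sum_{r=1}^R\mathbf 1[v,v'\text{ lie in one block of class }r]\;h_r(u)h_r(u').$$
If $v\ne v'$, exactly one term survives. If $v=v'$ and $u\ne u'$, the sum is $-h_0(u)h_0(u')$. Thus distinct columns have inner product $\pm m$, and the normalized matrix is a real Hadamard ETF. Letting $t\to\infty$ gives infinitely many $V$. $\square$
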